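\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newcommand{\proj}{\mathbb P}
\newcommand{\aff}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oh}{\mathcal O}
\newcommand{\kk}{\Bbbk}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Up}{\Upsilon}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\title{Counting plane curves with fixed multiple points in special position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We count irreducible plane curves of any degree and genus with fixed multiple points on a smooth conic or cubic $E$, and with prescribed tangencies to $E$, allowing the points to be in special position or infinitely near. The formulas cover every configuration of at most nine points on a smooth cubic, and so all weak del Pezzo surfaces and all rational elliptic surfaces with a section. They also cover any number of points on a conic together with one point off it and, under a hypothesis on the curves missing $E$, any number of points on a cubic. The main step extends the Abramovich--Bertram--Vakil formula from one $(-2)$-curve to an arbitrary nodal configuration of rational curves missing an anticanonical divisor. The configuration need not be contractible. The multiplicities are given by an explicit sum over partitions.
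\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Vakil's recursion [V1] counts plane curves of degree $d$ and genus $g$ with multiple points at distinct fixed points of a conic. The answer does not depend on where on the conic the points lie. This fails as soon as the points become infinitely near, or one of them leaves the conic, or the conic is replaced by a cubic. Here we determine how the answer depends on the position of the points.

For points in general position much is known. Shoval and Shustin [SS] extended Vakil's recursion to allow one general point off the conic. Brugall\'e [Br] computed the Gromov--Witten invariants of all del Pezzo surfaces, and Parker [P] those of all blow-ups of the plane. In special position these invariants are no longer enumerative. The correction caused by one $(-2)$-curve was found by Abramovich and Bertram for rational curves on $\mathbb F_2$ [AB], conjectured in all genera in [V1], and proved in [V2]. It has real, tropical and quadratic versions ([BPu], [BM], [BW]). Bryan and Leung [BL] computed the contribution of the smooth and the irreducible nodal fibers of an elliptic surface to the classes of sections. Our formula treats every nodal configuration of rational curves at once, whether its intersection form is definite, semidefinite or indefinite.

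We degenerate the surface to the normal cone of the whole configuration. A torus acts on the limit, although none acts on the surface. The idea of proving the formula for one $(-2)$-curve by degenerating the target is in [BPu], and the dimension counts follow [CH] and [V2]. The evaluation of the pieces is a genus 0 version of Bryan and Pandharipande's theory of local curves [BP]. The resulting sum is built from the two-leg topological vertex [AKMV]; similar sums occur on the Donaldson--Thomas side in [BK].

\subsection{Examples}
Fix the nine base points $p_1,\dots,p_9$ of a general pencil of cubics. Consider irreducible quartics of genus $g$, double at $p_1$ and passing through $p_2,\dots,p_9$ and $g+1$ general points. If the $p_i$ were general there would be $96$ of them for $g=0$ and $20$ for $g=1$ ([V1], Table 1). Theorem \ref{halphen} gives
$$
96-12\cdot 2=72 \qquad\text{and}\qquad 20-2\cdot 2=16 .
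$$
These numbers can be checked classically. The quartics map the blown-up plane two-to-one onto a quadric, branched along a sextic of genus 3. By Pl\"ucker's formulas, a general plane projection of that sextic has class $16$ and $72$ bitangents.

Next take a weak del Pezzo surface of degree 2 whose $(-2)$-curves form a $D_4$ diagram, and count rational curves in $|-K|$ through a general point. The only correction in Theorem \ref{main} comes from the highest root, and its multiplicity is
$$
\lim_{q\to1}\frac{(1+q)^2+(1+q^{-1})^2-8}{(1-q)^2}=6 .
$$
So there are $12-6=6$ curves. This is the class of a plane quartic with an ordinary triple point, as it should be.

\section{Statement of results}

We work over $\mathbb C$. Let $E\subset\proj^2$ be a smooth conic or cubic. Let $X$ be obtained from the plane by successively blowing up any number of points, each on the proper transform of $E$, which we still call $E$. If $E$ is a conic, we may also blow up one point $p_0$ of the plane not on $E$. Curves in the class $D=dH-\sum m_iE_i$, with $d>0$, correspond to plane curves of degree $d$ with multiplicities $m_i$ at the points. Set
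$$
A=-(K_X+E).
$$
Thus $A=0$ for a cubic, and $A=H$ or $H-E_0$ for a conic. In all cases $A$ is nef. Call an irreducible curve $B\ne E$ \emph{internal} if $A\cdot B=E\cdot B=0$. If the points are very general, subject to lying on $E$ as prescribed, there are no internal curves.

As in [CH] and [V1], let $\al,\be$ be sequences of non-negative integers, and write $|\al|=\sum\al_k$ and $I\al=\sum k\al_k$. Assume $I\al+I\be=D\cdot E$, and put
$$
\Up=A\cdot D+|\be|+g-1 .
$$
Let $N_X(D,g)$ be the number of irreducible curves of class $D$ and geometric genus $g$ through $\Up$ general points, having $\al_k$ branches with contact of order $k$ to $E$ at assigned general points, and $\be_k$ such branches at unassigned points. The sequences $\al,\be$ stay fixed and are omitted from the notation. Let $N_\gen(D,g)$ be the same number when the blown-up points are very general. We assume throughout that
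\begin{equation}\label{star}
\begin{gathered}
A\cdot D+|\be|\ge1,\qquad A\cdot D+|\al|+|\be|\ge2,\\
\text{if $A\cdot D=0$ and $|\al|+|\be|=2$, the two contact orders are coprime.}
\end{gathered}
\end{equation}
When no tangency is imposed, that is, $\al=0$ and $\be=(D\cdot E,0,\dots)$, this says only that $-K_X\cdot D\ge2$.

For partitions $\la,\eta$ let
$$
\si_{\la/\eta}=s_{\la/\eta}(1,q,q^2,\dots)\in\Q(q),\qquad \si_\la=\si_{\la/\emptyset},
$$
where $s_{\la/\eta}$ is the skew Schur function. Let $\Ga=\bigcup_v\Ga_v$ be a nodal curve. Its dual graph may have loops and multiple edges, and a loop counts twice in the valence $\val(v)$. To a choice $\underline\la=(\la_v)$ of one partition for each vertex, assign the weight
$$
w(\underline\la)=\prod_v x_v^{|\la_v|}\,\si_{\la_v}^{\,2-\val(v)}
\prod_{\text{edges }vv'}\Big(\sum_\eta\si_{\la_v/\eta}\,\si_{\la_{v'}/\eta}\Big).
$$
Define
\begin{equation}\label{F}
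F_v=1+\lim_{q\to1}\,(1-q)\,
\frac{\sum_{\underline\la}w(\underline\la)\,\si_{\la_v/(1)}/\si_{\la_v}}
{\sum_{\underline\la}w(\underline\la)} .
\end{equation}
The limit is taken coefficient by coefficient in the variables $x_{v'}$. Each coefficient involves finitely many partitions, and we will prove that the limit exists. For a cycle $\ga=\sum\ga_v\Ga_v$, let $[x^\ga]$ denote the coefficient of $\prod x_v^{\ga_v}$.

\begin{tm}\label{main}
Consider the internal curves $B$ such that $D-B$ is effective. Suppose that none has geometric genus $h$ with $1\le h\le g$, and that the union $\Ga$ of the rational ones (which are finite in number) is nodal. Then
$$
N_X(D,g)=N_\gen(D,g)-\sum_{\ga>0}N_X(D-\ga,g)\;[x^\ga]\prod_vF_v^{(D-\ga)\cdot\Ga_v},
$$
where $\ga$ runs over the non-zero effective cycles supported on $\Ga$.
\end{tm}

Only terms with $D-\ga$ effective contribute, so the sum is finite and the recursion terminates. If $\Ga$ is a single $(-2)$-curve, Pieri's rule gives $F=1+x$, and we recover the Abramovich--Bertram--Vakil formula.

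If the internal curves span a negative definite lattice, then they are $(-2)$-curves forming an ADE configuration, and the hypotheses hold for all $D$ and $g$. This is always the case when $E$ is a conic, since the internal curves are then exceptional for $X\to\proj^2$, or form proper parts of fibers of the conic bundle $|H-E_0|$. By the Hodge index theorem it is also the case for at most eight points on a cubic, and for nine points unless $\oh_E(E)$ is torsion.

Suppose there are nine points on a cubic and $\oh_E(E)$ has finite order $m$. Then $X$ is a \emph{Halphen surface}: the class $\Phi=mE$ defines a relatively minimal genus 1 fibration $\pi:X\to\proj^1$, and no fiber other than $mE$ is multiple ([CD], Section 2). The internal curves are the components of the other fibers. Let $\Ga$ be the reduced union of the singular fibers. To define the series $F_v$, replace each fiber of Kodaira type $II$, $III$, $IV$ by two fibers, of types $I_1+I_1$, $I_2+I_1$, $I_3+I_1$ respectively. Each $I_1$ has class $\Phi$, and the $(-2)$-curves keep their classes. Substitute $x_v=x^{[\Ga_v]}$, so that exponents are now divisor classes.

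\begin{tm}\label{halphen}
If $X$ is such a Halphen surface, then
\begin{multline*}
N_\gen(D,g)=\sum_{n=0}^g\sum_{D'}\binom\Up n N_X(D',g-n)\\
\cdot[x^{D-D'}]\,\Big((D\cdot\Phi)\sum_{k\ge1}\sum_{a\mid k}ak\,x^{k\Phi}\Big)^n\prod_vF_v^{D'\cdot\Ga_v}.
\end{multline*}
\end{tm}

The term with $D'=D$ is $N_X(D,g)$, so this is again a recursion.

\begin{co}\label{cor}
Subject to (\ref{star}), these recursions compute $N_X(D,g)$ from the numbers $N_\gen$, in every class and genus, for
\begin{enumerate}
\item[(i)] every configuration of at most nine points on a smooth cubic;
\item[(ii)] every configuration of points on a smooth conic, with at most one further point off the conic.
\end{enumerate}
\end{co}

Case (i) includes all blow-ups of the plane that are weak del Pezzo surfaces [D], and all rational elliptic surfaces with a section.

\subsection{Relationship to Gromov--Witten invariants}
The seed data are known. For a conic, $N_\gen$ is computed by the recursions of [V1] and [SS]. For at most eight points and no tangency conditions, it is a Gromov--Witten invariant of a del Pezzo surface, computed in [V2], [SS] and [Br]. In all cases we will see that $N_\gen$ is a relative Gromov--Witten invariant of $(X,E)$. Such invariants are effectively computable by [MP], Theorem 2.

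\subsection{The strategy}
Fix very general point conditions. Let $M$ be the space of genus $g$ relative stable maps to $(X,E)$ of class $D$ that satisfy them [L1], with the unassigned contacts unordered. Its virtual dimension is 0. The degree $GW(D,g)$ of its virtual class does not change when the blown-up points move. We show that each map in $M$ consists of one irreducible curve with tails on the internal curves. We then compute the virtual number of ways of attaching the tails.

We use Li's degeneration formula [L2]. Suppose a family with smooth total space has special fiber $Y_1\cup Y_2$, with $Y_1$ and $Y_2$ smooth and meeting transversally. Then the virtual class specializes to
$$
\sum\frac{\prod\mu_i}{|\mathrm{Aut}|}\;\Delta^!\big([M_1]^{\mathrm{vir}}\times[M_2]^{\mathrm{vir}}\big).
$$
The sum is over splittings of the curve, $M_j$ is the space of relative maps to $Y_j$, the $\mu_i$ are the contact orders along $Y_1\cap Y_2$, and $\Delta$ is the diagonal matching the contact points. Li states this for projective families with irreducible $Y_j$. The identity of cycle classes uses neither properness nor connectedness of the $Y_j$, and we apply it to quasi-projective families. We take degrees only on open and closed substacks that are proper over the base or, as in [BP], by localization with proper fixed loci.

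\subsection{What is not proved}
One would like Corollary \ref{cor}(i) for any number of points. With ten or more points, the rational internal curves may have singularities worse than nodes, and internal curves of positive genus may occur. Theorem \ref{main} does not cover these cases. We also do not treat singular cubics, or ten or more general points of the plane.

\section{Proof of results}

\subsection{Dimension counts}
Let $\kk\subset\mathbb C$ be a countable algebraically closed field over which $(X,E)$ is defined. We take the $\Up$ points of $X$ and the $|\al|$ points of $E$ to be independent generic points over $\kk$. For a curve $B\subset X$, let $\kk_B$ be the algebraic closure of its field of definition over $\kk$.

Let $f:C\to X$ be a non-constant map from a smooth curve of genus $h$, such that $f^{-1}(E)$ consists of $\ell$ points, the \emph{contact points}. Set
$$
\de(C)=A\cdot f_*[C]+h-1+\ell .
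$$
For an irreducible curve $B\ne E$, we apply this notation to its normalization. We then also set
$$
\mathcal N=f^*T_X(-\log E)\big/T_C(-\log f^{-1}(E)),
$$
a sheaf of rank one and degree $A\cdot B+\ell+2h-2$.

\begin{lm}\label{dim}
Rational internal curves do not move. If $B\neq E$ is irreducible and not internal, then $\trdeg_\kk\kk_B\le\de(B)$. If equality holds, then:
\begin{enumerate}
\item[(a)] the images in $E$ of any $c\le A\cdot B+\ell-1$ contact points are algebraically independent over $\kk$;
\item[(b)] if $A\cdot B+\ell\ge2$, then $\mathcal N$ is a line bundle with $H^1(\mathcal N)=0$, and the branches of $B$ meet any reduced curve defined over $\kk$ and disjoint from $E$ transversally, at smooth points of that curve.
\end{enumerate}
\end{lm}

\begin{proof}
Consider a family of birational maps with constant genus and contact orders. At a general member, its tangent space injects into $H^0(\mathcal N/\text{torsion})$. If the image of a contact point is constant in the family, the sections so obtained vanish at that point ([CH], Section 2). For a rational internal curve $\deg\mathcal N=-2$, so there are no sections.

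A line bundle of degree at most $e$, where $e\ge2h-1$, has at most $e+1-h$ independent sections. So if $c\le A\cdot B+\ell-1$ contact points are fixed, the family has dimension at most $\de(B)-c$. This gives the inequality and (a).

In (b) we have $\deg\mathcal N\ge2h$. Torsion in $\mathcal N$ would lower the bound by one, so there is none. Thus $\mathcal N$ is non-special and base point free, and the tangent space to the family is all of $H^0(\mathcal N)$. If the general member were tangent to a fixed curve, or passed through a fixed point, then all sections would vanish at the corresponding point of $C$.
\end{proof}

In particular, the rational internal curves are defined over $\kk$, and there are finitely many of bounded degree.

\subsection{Determining the stable maps}

\begin{pr}\label{list}
Assume the hypotheses of Theorem \ref{main} or \ref{halphen}. Every map in $M$ is made up of the following parts, for some $n\geq 0$.
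\begin{enumerate}
\item[(i)] A \emph{root}: the normalization of a curve of genus $g-n$, with contacts $\al,\be$, through $\Up-n$ of the points. It has no first order deformations preserving these conditions, and it crosses $\Ga$ transversally at smooth points of $\Ga$.
\item[(ii)] Trees of rational curves mapping to $\Ga$, each attached to the root at one point.
\item[(iii)] For each of the other $n$ points, a connected \'etale cover of the smooth fiber of $\pi$ through it, attached to the root at one point, where the root is transverse to the fiber.
\end{enumerate}
In the situation of Theorem \ref{main}, $n=0$.
\end{pr}

\begin{proof}
Let $f:C\to X$ be the underlying stable map. Call the connected components of $f^{-1}(E)$ \emph{clusters}. Since $f$ comes from a relative stable map, each cluster $Y$ satisfies a linear equivalence on $E$:
\begin{equation}\label{abel}
\sum_j m_j\,f(q_j)-\sum_j m'_j\,f(y_j)\sim\deg(Y/E)\cdot E|_E .
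\end{equation}
Here the $q_j$ are the contact markings on $Y$, with orders $m_j$, and the $y_j$ are the branches of $C$ leaving $E$ at $Y$, with contact orders $m'_j$.

Call a component of $C$ \emph{active} if its image is a curve that is neither $E$ nor internal. There is at least one. Indeed, by (\ref{star}) the image of $C$ is not a union of internal curves. If the image were $E$, then $A\cdot D\geq 2$ or $g\geq 1$, so $\Up\ge1$ and $E$ would contain a general point. It now follows from (\ref{abel}) that every contracted cluster contains a contact marking. Let $C_1,\dots,C_k$ be the normalizations of the active components, and $B_1,\dots,B_k$ their images.

\emph{Step 1: the inequality.}
Let $Y$ run over the connected components of the union of the non-active components, the nodes, and $f^{-1}(E)$. The clusters are among these. Let $s_Y\geq 1$ be the number of points of $\coprod C_i$ over $Y$. Then
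$$
g-1=\sum_i(g(C_i)-1)+\sum_Y(s_Y-1+p_a(Y)),
$$
with $p_a=0$ for a point. Hence
\begin{multline}\label{sum}
\sum_i\de(C_i)=A\cdot D+g-1+\sum_{\text{clusters}}\big(1-p_a(Y)-A\cdot f_*[Y]\big)\\
-\sum_{\text{other }Y}\big(s_Y-1+p_a(Y)\big).
\end{multline}
A cluster that is not contracted contributes at most $-1$ if $E$ is a conic, as $A\cdot E=2$, and at most $0$ if $E$ is a cubic. Let $a$ be the number of contracted clusters containing an assigned contact. There are at most $a+|\be|$ contracted clusters in all.

Let $n$ be the number of the $\Up$ points lying on no $B_i$. These lie on internal curves of positive genus. So $n=0$ in Theorem \ref{main}, and in Theorem \ref{halphen} they lie on distinct smooth fibers, each covered by a component of $C$. The last sum in (\ref{sum}) is therefore at least $n$.

Let $\kk'$ be the compositum of the fields $\kk_{B_i}$. The $B_i$ contain $\Up-n$ generic points of $X$ and $a$ generic points of $E$. So
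$$
\Up-n+a\le\trdeg_\kk\kk'\le\sum\de(B_i)\le\sum\de(C_i)\le\Up-n+a,
$$
and equality holds throughout. In particular:
\begin{itemize}
\item the fields $\kk_{B_i}$ are algebraically independent, equality holds for each in Lemma \ref{dim}, and $\kk'$ is algebraic over the field generated by those $\Up-n+a$ points;
\item $C_i$ and $B_i$ have the same geometric genus, degree against $A$, and number $\ell_i$ of contact points;
\item each unassigned contact lies in a contracted cluster with no other contact marking, and contracted clusters have genus 0;
\item every $Y$ that is not a cluster has $s_Y=1$, and the genera of these $Y$ add up to $n$.
\end{itemize}

\emph{Step 2: all clusters are contracted.}
For a conic this follows from the equality. Let $E$ be a cubic, and $Y$ a cluster that is not contracted. If $Y$ contained an assigned contact, then by (\ref{abel}) its image would be algebraic over the other point conditions. So $Y$ has no contact markings, and the class of $\sum m'_jf(y_j)$ is defined over $\kk$. By independence, so is the part of this sum coming from each $C_i$. By Lemma \ref{dim}(a), each $C_i$ meeting $Y$ then has all its contact points on $Y$. As $C$ is connected, $Y$ is the only cluster. This contradicts $\be\neq0$.

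\emph{Step 3: every cluster has $s_Y=1$.}
Each cluster now has exactly one contact marking. Suppose $s_Y\ge2$. If $Y$ meets two different $C_i$, then by independence the point $f(Y)$ is defined over $\kk$. By Lemma \ref{dim}(a), every $C_i$ meeting $Y$ then has $A\cdot B_i=0$ and $\ell_i=1$. If $Y$ meets only one $C_i$, then two contact points of $B_i$ have the same image, so $A\cdot B_i=0$ and $\ell_i=2$. In both cases connectedness gives $A\cdot D=0$ and $|\al|+|\be|=1$, contrary to (\ref{star}).

\emph{Step 4.}
Thus there is one active component, and it is smooth. By stability the clusters are points, and the target is not expanded along $E$. Suppose $C_1\to B_1$ has degree $e>1$. Then $A\cdot D=0$, so $\ell_1\ge2$. The Riemann--Hurwitz formula gives $2h-2+\ell_1\ge e(2h-2+\ell_1)$, where $h=g(C_1)$. Hence $h=0$, $\ell_1=2$, and $e$ divides both contact orders, contrary to (\ref{star}).

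So $C_1$ normalizes $B_1$. Lemma \ref{dim}(b) shows that it is transverse to $\Ga$ and is a smooth point of its space of maps. Generic smoothness of the evaluation map then gives (i). The other $n$ points are generic over $\kk_{B_1}$, so their fibers are transverse to $B_1$. Parts (ii) and (iii) now follow from the last item in Step 1 and stability.
\end{proof}

Call the union of the root and the covers in (iii), with its markings, the \emph{body} of the map. A body also has no first order deformations preserving the conditions. Indeed, on each elliptic cover such a deformation gives a section of $\oh(\text{node}-\text{marked point})$, which must vanish. So it is a deformation of the root alone, and hence zero.

There are finitely many bodies. For a body $f_0:C_0\to X$ and an effective cycle $\ga$ on $\Ga$, let $M(C_0,\ga)\subset M$ be the locus of maps with body $C_0$ whose trees have image cycle $\ga$. It is open and closed in $M$. The next two subsections prove the following.

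\begin{pr}\label{mult}
Let $\Ga$ be any nodal union of rational internal curves, and $\ga$ an effective cycle on it. The virtual degree of $M(C_0,\ga)$ is
$$
[x^\ga]\prod_vF_v^{f_{0*}[C_0]\cdot\Ga_v}.
$$
\end{pr}

\subsection{Degenerating to the normal cone}
The curve $\Ga$ misses an anticanonical divisor, namely $E$ plus a general member of $|A|$. So $\oh_X(\Ga)|_\Ga\cong\omega_\Ga$.

Blow up $X\times\aff^1$ along the ideal $(I_\Ga,s^2)$, where $s$ is the coordinate on $\aff^1$. The special fiber is the union of $X$ and the projective completion of the line bundle $\omega_\Ga$, glued along the section at infinity. Remove the points at infinity over the nodes of $\Ga$. Over a node $zw=0$, the total space is now
$$
zw=s^2r,
$$
where $r$ is the fiber coordinate of $\omega_\Ga$. The total space is singular exactly along the double curves of the special fiber. Blow these up, and call the result $W$. Then $W$ is smooth, and its special fiber is reduced, with normal crossings and no triple points. It has four kinds of pieces.
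\begin{itemize}
\item The surface $X$, minus the nodes of $\Ga$.
\item A $\proj^1$-bundle $P'$ over the smooth locus of $\Ga$.
\item For each $v$, a surface $P_v$. It is the completion of the line bundle $\omega_\Ga$ pulled back to the normalization $\proj^1$ of $\Ga_v$, where it has degree $\val(v)-2$, minus the points at infinity over the nodes.
\item For each node, a surface $Q=\{z'w'=s'^2r\}\subset\proj^2\times\aff^1_r$. It is a conic bundle over $\aff^1_r$ with one singular fiber, the union of two $(-1)$-curves.
\end{itemize}
The piece $P'$ joins $X$ to the sections at infinity of the $P_v$. Each $Q$ is glued along its two sections $s'=0$ to the two fibers of $\coprod P_v$ over its node. So Li's formula applies, with $Y_1=X\sqcup\coprod P_v$ and $Y_2=P'\sqcup\coprod Q$. The divisor $E$ and the point conditions stay in $X$.

Let $\mathcal M\to\aff^1$ be the space of stable maps to expanded fibers of $W$ whose projection to $X$ lies in $M(C_0,\ga)$. It is open and closed in the space of all maps satisfying the conditions, and its general fiber is $M(C_0,\ga)$.

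\begin{lm}\label{proper}
A map in the special fiber of $\mathcal M$ consists of the body in $X$, and one genus 0 tail for each point of $f_0^{-1}(\Ga)$. Each tail crosses $P'$ as a single fiber. Moreover $\mathcal M$ is proper over $\aff^1$.
\end{lm}

\begin{proof}
The part of the curve in $X$ has no component in $\Ga$, so it is the body. The body has genus $g$, so the rest consists of trees, one at each point of $f_0^{-1}(\Ga)$, attached with contact order 1.

Follow one tree through $P'$ and the adjacent expansions. If $\Ga_v$ contains a node of $\Ga$, then all complete curves in the corresponding part of $P'$ lie in fibers. Otherwise $\Ga_v$ is a $(-2)$-curve, and a level on which the tree has degree $d$ over $\Ga_v$ lowers the total contact order by $2d$. This order starts at 1 and cannot become negative, so $d=0$. Thus the tree crosses $P'$ as a fiber. The remaining tree $T$ has exactly one contact with the sections at infinity, and that contact is simple.

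The total space of $\omega_\Ga$ carries a tautological 1-form $\theta$. Near a node it is, up to a unit, $r\,dz/z$ on one branch and $-r\,dw/w$ on the other. Pull $\theta$ back to the components of $T$ that map to some $P_v$ and dominate $\Ga_v$. It has at most simple poles, which lie at the contact at infinity and at the contacts with the surfaces $Q$. At a contact of order $m$ with $Q$ the residue is $\pm mr$, with opposite signs on the two sides of $Q$.

The function $r$ is constant on each connected part of $T$ lying over $Q$. If $r\ne0$, that part covers a smooth conic, so its total contact orders on the two sides agree. Whether or not $r=0$, the residues around this part add up to zero. The residues on each component also add up to zero. Since $T$ is a tree with only one contact at infinity, induction from the leaves shows that all residues vanish. The components are rational, so the pullback of $\theta$ is zero, and they map to the zero section.

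Hence $T$ lies in the union of the zero sections, the singular fibers of the surfaces $Q$, and one fiber over a point of $f_0(C_0)\cap\Ga$. For $s\neq0$ the maps in $\mathcal M$ have image in $f_0(C_0)\cup\Ga$. The closure of $(f_0(C_0)\cup\Ga)\times(\aff^1\setminus0)$ in the first blow-up avoids the removed points, because $\Ga$ lies in $r=0$ and the body misses the nodes. So all maps in $\mathcal M$ have image in one closed subset of $W$ that is proper over $\aff^1$. By the valuative criterion of [L1], $\mathcal M$ is proper.
\end{proof}

Now apply the degeneration formula to $\mathcal M$. The body is a reduced point of its moduli space, and so is each fiber of $P'$ through a given point. Therefore the virtual degree of $M(C_0,\ga)$ is
$$
[x^\ga]\prod_vG_v^{f_{0*}[C_0]\cdot\Ga_v}.
$$
Here $G_v$ is the generating series for the virtual numbers of genus 0 maps to the union of the surfaces $P_{v'}$ and $Q$, with one simple contact at infinity, at a fixed point of $P_v$. The variable $x_{v'}$ records the degree over $\Ga_{v'}$. It remains to show that $G_v=F_v$.

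\subsection{The multiplicities}\label{compute}
A one-dimensional torus acts on the surfaces $P_v$ and $Q$, scaling $r$. We compute by virtual localization, and set the weight of $r$ equal to 1. Each double curve is a copy of $\aff^1_r$, so the equivariant class of its diagonal is 1.

Let $S$ be a surface with $k$ such boundary curves. Write $\langle\mu^1,\dots,\mu^k\rangle$ for the localized virtual degree of the space of connected genus 0 relative maps to $S$, with unordered contacts given by the partitions $\mu^i$. Let $\ell$ be the total number of parts. Put $u=1-q$ and $\tilde p_\mu=(-1)^{|\mu|-\ell(\mu)}p_\mu$, where $p_\mu$ is the power sum symmetric function. We say that a series $Z$ in $k$ sets of variables, with coefficients in $\Q((u))$, \emph{represents} $S$ if
$$
\log Z=\sum\big(\langle\mu^1,\dots,\mu^k\rangle+O(u)\big)\,u^{\ell-2}\;\tilde p_{\mu^1}\otimes\dots\otimes\tilde p_{\mu^k}.
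$$

Contract such series using the Hall inner product, in which the Schur functions are orthonormal and $\tilde p_\mu$ has square norm $|\mathrm{Aut}\,\mu|\prod\mu_i$. The logarithm of the result is a sum over connected graphs, in which an edge of contact order $d$ contributes a factor $d$. A graph with $\ell$ free legs and first Betti number $b$ has order at least $\ell-2+2b$ in $u$. The terms of order $\ell-2$ therefore come from trees, and they are the terms of the genus 0 degeneration formula. So \emph{contracting series that represent the pieces gives a series that represents the glued surface.}

We now find representing series, using standard identities from [Mac], Chapter I.

\smallskip
\emph{(1) The cap.} This is the total space of $\oh_{\proj^1}(-1)$, relative to one fiber. The moduli space is proper, of virtual dimension $\ell-1$. So only $\ell=1$ contributes, and $\langle(d)\rangle=(-1)^{d-1}/d^2$ by [GPS], Proposition 5.2. The cap is represented by
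$$
\exp\Big(\sum_d\frac{p_d}{d(1-q^d)}\Big)=\sum_\la\si_\la s_\la .
$$

\emph{(2) The surface $Q$.} The virtual dimension is again $\ell-1$, and the moduli space is proper over $\aff^1_r$. Push the virtual class forward to $\aff^1_r$. For $\ell\ge3$ we get zero. For $\ell=2$ we get a multiple of $[\aff^1_r]$, which can be read off over a smooth conic. It is $1/d$ for the contacts $((d),(d))$, and zero otherwise. For $\ell=1$ the maps cover one of the two $(-1)$-curves, as in (1). So $Q$ is represented by
$$
\exp\Big(\sum_d\frac{p_d\otimes1+1\otimes p_d}{d(1-q^d)}+\sum_d\frac{p_d\otimes p_d}d\Big)
=\sum_{\la,\la'}\Big(\sum_\eta\si_{\la/\eta}\si_{\la'/\eta}\Big)s_\la\otimes s_{\la'} .
$$

\emph{(3) Line bundles.} Let $h_\la=u^{-|\la|}\dim\la/|\la|!$. We claim that the total space of $\oh_{\proj^1}(m)$, relative to $k\ge1$ fibers, is represented by
$$
Z_{m,k}=\sum_\la h_\la^{\,2-k+m}\,\si_\la^{-m}\,s_\la^{\otimes k}.
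$$
For $m=0$ the moduli space is the product of $\aff^1$ with a space of relative maps to $\proj^1$. The invariant is the genus 0 Hurwitz number if there is no further branching, and zero otherwise. By Frobenius's formula, $\log Z_{0,k}$ counts the connected covers branched only over the $k$ points, a cover of degree $d$ and genus $h$ having weight $u^{(k-2)d}=u^{\ell-2+2h}$. The signs in the $\tilde p_{\mu^i}$ cancel, since the total ramification is even. This proves the claim for $m=0$.

Contracting $Z_{0,3}$ with the cap proves it for $Z_{-1,2}$. Contraction of the first leg with $Z_{-1,2}$ is the operator $\mathsf T$ given by $s_\la\mapsto(\si_\la/h_\la)s_\la$. It takes a series representing $\oh(m)$ to one representing $\oh(m-1)$, and $\mathsf TZ_{m,k}=Z_{m-1,k}$. This proves the claim for $m<0$.

For $m>0$ we use induction on $m$, and then on the degree $d$. Let $I$ be the $\Q[[u]]$-module spanned by the monomials $u^{\ell-1}p_{\mu^1}\otimes\dots\otimes p_{\mu^k}$ with all $|\mu^i|=d$. The graph expansion shows that $\mathsf TI\subset I$. By the hook formula the eigenvalues $\si_\la/h_\la$ are $1+O(u)$. So $\det\mathsf T$ is a unit, and $\mathsf TI=I$.

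By induction there is a series $Z'$ representing $\oh(m)$ that agrees with $Z_{m,k}$ in degrees less than $d$. Let $R$ be the degree $d$ part of $Z_{m,k}-Z'$. It is also the degree $d$ part of the difference of their logarithms. Both $\mathsf TZ'$ and $\mathsf TZ_{m,k}$ represent $\oh(m-1)$, so $\mathsf TR\in I$. Hence $R\in I$, which is the claim in degree $d$.

In particular, for maps missing the section at infinity, $P_v$ is represented by $\sum_\la\si_\la^{2-\val(v)}s_\la^{\otimes\val(v)}$.

\smallskip
\emph{(4) The contact at infinity.} Degenerate the base of $P_v$ so that the fixed point moves to a new component, on which the line bundle has degree $-1$. The old component then has degree $\val(v)-1$ and one more boundary fiber. By (3) it is represented by $\sum_\la\si_\la^{1-\val(v)}s_\la^{\otimes(\val(v)+1)}$.

The new piece is $\mathbb F_1$, minus the point at infinity on its boundary fiber. Consider the connected maps to it that carry the contact at infinity and have degree $d$ over the base. For $d=0$ there is only the fiber, which gives the constant term 1 of $G_v$. For $d\geq 1$, suppose there are $\ell'$ contacts with the boundary fiber. The virtual dimension is then $\ell'$, and evaluation to $\aff^{\ell'}$ is proper. So the invariant is the virtual degree of the evaluation map. For $d=1$ the curves are the lines through the fixed point, and the degree is 1. For $d\ge2$ the image contains the $(-1)$-section. One contact is then at $r=0$, so the degree is 0.

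Components in the new piece that do not meet infinity are counted by the cap. So the rest of $G_v$ is obtained by placing on the new leg the series
$$
p_1\sum_\la\si_\la s_\la=\sum_\la\si_{\la/(1)}s_\la .
$$

\smallskip
Finally contract all these series, with $x_{v'}$ recording the degree on $P_{v'}$. We may assume $\Ga$ is connected, since the other connected components cancel in (\ref{F}). With the cap alone on the new leg, the result is the denominator of (\ref{F}). With the extra factor $p_1$, it is the numerator. Their ratio is the sum over the connected graphs containing the contact at infinity. These graphs have one free leg. So the ratio has order at least $-1$ in $u$, and the coefficient of $u^{-1}$ is the sum over trees, which is $G_v-1$. Hence the limit in (\ref{F}) exists and $G_v=F_v$. This proves Proposition \ref{mult}. \qed

\subsection{The recursive formulas}
Under the hypotheses of Theorem \ref{main}, the bodies are the roots, and there are $N_X(D-\ga,g)$ of them in the class $D-\ga$. Propositions \ref{list} and \ref{mult} give
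$$
GW(D,g)=\sum_{\ga\ge0}N_X(D-\ga,g)\,[x^\ga]\prod_vF_v^{(D-\ga)\cdot\Ga_v}.
$$
For very general points $\Ga$ is empty, and this says $GW(D,g)=N_\gen(D,g)$. Theorem \ref{main} follows by deformation invariance.

Now let $X$ be a Halphen surface with no fiber of type $II$, $III$ or $IV$, so that $\Ga$ is nodal. To build a body, choose $n$ of the $\Up$ points, and a root of genus $g-n$ through the others. For each chosen point there are $D\cdot\Phi$ places to attach its fiber to the root. There are $\sum_{a\mid k}a$ pointed connected \'etale covers of degree $k$, and $k$ positions for the marked point on each. The covers do not meet $\Ga$. So Proposition \ref{mult} gives Theorem \ref{halphen} in this case.

\subsection{Fibers of type $II$, $III$ and $IV$}
The following two lemmas reduce the remaining case of Theorem \ref{halphen} to the one just proved.

\begin{lm}
The pair $(X,E)$ has a deformation $(X_s,E_s)$ through Halphen surfaces in which all $(-2)$-curves persist, and the general member has no fiber of type $II$, $III$ or $IV$.
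\end{lm}

\begin{proof}
The surface $X$ is obtained from its Jacobian, a rational elliptic surface, by a logarithmic transformation along a smooth fiber (trivial if $m=1$). This operation can be carried out in families ([FM], Chapter I). So it suffices to deform the Weierstrass model $y^2=x^3+a_4x+a_6$ of the Jacobian, keeping its rational double points.

The pairs $(a_4,a_6)$ form a space of dimension 12. The locus where the double points persist has codimension at most $\rho$, the sum of their Milnor numbers. Take a component of this locus through the given pair. Let its general member have $n_1$ multiplicative fibers, $n_2$ fibers of type $II$, $III$ or $IV$, and $n_3$ non-reduced fibers. Adding Euler numbers gives $\rho=12-n_1-2n_2-2n_3$. So the component has dimension at least $n_1+2n_2+2n_3$.

Suppose $n_2>0$. If the $j$-invariant is not constant, the Riemann--Hurwitz formula for $j$ shows that the pairs with this configuration of fibers form a family of dimension at most $n_1+n_2+2n_3$. (See [Kl], Section 4; changes of coordinates account for four of these dimensions.) If $j$ is constant, it is $0$ or $1728$, so one of $a_4,a_6$ vanishes. The dimension is then at most $n_2+n_3+1$, and $n_2+n_3\ge2$. Both bounds are too small.
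\end{proof}

By comparing Euler numbers, the fibers of type $II$, $III$, $IV$ split on $X_s$ as described before Theorem \ref{halphen}, and the other fibers keep their types.

\begin{lm}
For very general $s$, we have $N_{X_s}(D,g)=N_X(D,g)$.
\end{lm}

\begin{proof}
Extend the point conditions generically to the family. By Proposition \ref{list}(i), each curve counted on $X$ deforms uniquely to $X_s$. Conversely, after a base change, each curve counted on $X_s$ has a limit as in Proposition \ref{list}. We must show that the limit is a root with nothing attached.

Suppose a tail lies in a reduced fiber $\Phi_0$, smooth or singular. Near the point of attachment the root is a section of $\pi$ over a disc $U$. A neighborhood of the tail sweeps out a divisor $Z$ in the family of surfaces over $U\times\{|s|<\epsilon\}$, and $Z_s$ is a section for $s\ne0$. The classes of the components of $\Phi_0$ are represented by curves in fibers of $X_s$. So $\oh(Z)$ has non-negative degree on each component of $\Phi_0$, and total degree 1. Hence $\oh(Z)|_{\Phi_0}$ is the line bundle of a smooth point, with $h^0=1$ and $h^1=0$.

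It follows that $\pi_*\oh(Z)$ is a line bundle, and that a local generator cuts out a divisor $Z'$ containing no component of $\Phi_0$. The difference $Z-Z'$ is pulled back from an effective divisor on the base. It is zero, because $Z$ has no component in $s=0$ and $Z_s$ is a section for $s\neq 0$. So $Z$ contains no component of $\Phi_0$, a contradiction.

Thus any limit with tails lies in some $M(C_0,\ga)$, where $C_0$ is a root and $\ga>0$ is supported on the non-reduced fibers. These fibers have nodal support, and the same type on $X$ and on $X_s$. Choose such a limit with $\ga$ minimal. The virtual degree of $M(C_0,\ga)$ is the sum of the virtual degrees of the loci on $X_s$ specializing to it. One of these is $M(C_{0,s},\ga)$, where $C_{0,s}$ is the deformation of $C_0$. By Proposition \ref{mult} it has the same virtual degree as $M(C_0,\ga)$. By minimality the others are roots with nothing attached, each contributing $+1$. There is at least one of these, a contradiction.
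\end{proof}

This completes the proof of Theorem \ref{halphen}, and hence of Corollary \ref{cor}.

\begin{thebibliography}{AKMV}
\bibitem[AB]{AB} D. Abramovich and A. Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbb F_2$}, Contemp. Math. 276 (2001).
\bibitem[AKMV]{AKMV} M. Aganagic, A. Klemm, M. Mari\~no and C. Vafa, \emph{The topological vertex}, Comm. Math. Phys. 254 (2005).
\bibitem[Br]{Br} E. Brugall\'e, \emph{Floor diagrams relative to a conic, and GW-W invariants of Del Pezzo surfaces}, Adv. Math. 279 (2015).
\bibitem[BM]{BM} E. Brugall\'e and H. Markwig, \emph{Deformation of tropical Hirzebruch surfaces and enumerative geometry}, arXiv:1303.1340.
\bibitem[BPu]{BPu} E. Brugall\'e and N. Puignau, \emph{Behavior of Welschinger invariants under Morse simplifications}, arXiv:1203.2773.
\bibitem[BW]{BW} E. Brugall\'e and K. Wickelgren, \emph{A quadratic Abramovich-Bertram formula}, arXiv:2506.17854.
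\bibitem[BK]{BK} J. Bryan and M. Kool, \emph{Donaldson--Thomas invariants of local elliptic surfaces via the topological vertex}, Forum Math. Sigma 7 (2019).
\bibitem[BL]{BL} J. Bryan and N. C. Leung, \emph{The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. 13 (2000).
\bibitem[BP]{BP} J. Bryan and R. Pandharipande, \emph{The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. 21 (2008).
\bibitem[CD]{CD} S. Cantat and I. Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. 25 (2012).
\bibitem[CH]{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).
\bibitem[D]{D} M. Demazure, \emph{Surfaces de Del Pezzo III}, Lecture Notes in Math. 777, Springer, 1980.
\bibitem[FM]{FM} R. Friedman and J. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.
\bibitem[GPS]{GPS} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).
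\bibitem[Kl]{Kl} R. Kloosterman, \emph{Higher Noether--Lefschetz loci of elliptic surfaces}, J. Differential Geom. 76 (2007).
\bibitem[L1]{L1} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001).
\bibitem[L2]{L2} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem[MP]{MP} D. Maulik and R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).
\bibitem[P]{P} B. Parker, \emph{Tropical enumeration of curves in blowups of $\mathbb CP^2$}, arXiv:1411.5722.
\bibitem[SS]{SS} M. Shoval and E. Shustin, \emph{On Gromov--Witten invariants of del Pezzo surfaces}, Internat. J. Math. 24 (2013); arXiv:1108.3089.
\bibitem[V1]{V1} R. Vakil, \emph{Genus $g$ Gromov-Witten invariants of Del Pezzo surfaces: counting plane curves with fixed multiple points}, arXiv:alg-geom/9709004.
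\bibitem[V2]{V2} R. Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. 102 (2000).
\end{thebibliography}
\end{document}
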